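# Graceful Degradation under Bandwidth Compression Using Random Polynomial Decoders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transmission of $K$ samples of a Gaussian source in $\lambda K$ uses of a Gaussian channel, $\lambda\le 1$, when the transmitter does not know the signal-to-noise ratio (SNR). We construct a single code whose distortion is within a factor $e^{\lambda}$ of the Shannon limit at every SNR. This determines, up to that factor, the broadcast distortion region for any number of receivers and the least expected distortion under any slow fading law. We also construct a code that meets the Shannon limit exactly at a chosen SNR and stays within a factor $(1+e)^\lambda$ of it at every lower SNR. The known hybrid digital analog schemes that are optimal at a chosen SNR lose a fraction $1-\lambda$ of the source as soon as the SNR drops. Our decoder applies a fixed random polynomial to a linear estimate of the channel input.

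## I. Introduction and Problem Statement

Let $\mathbf v$ consist of $K$ independent $\mathcal N(0,1)$ samples. It is encoded into $\mathbf x\in\mathbb R^N$, where $N=\lfloor\lambda K\rfloor$, $0<\lambda\le1$ and $E|\mathbf x|^2\le N$. The encoder may use private randomness. A receiver with SNR $\gamma$ observes
$$\mathbf y=\mathbf x+\mathbf w/\sqrt\gamma ,$$
where $\mathbf w$ is standard Gaussian. The receiver knows $\gamma$ and the transmitter does not.

Let $D_K(\gamma)$ be the least mean-squared error per sample at that receiver. A *profile* $D(\cdot)$ is achievable if one sequence of encoders has $\limsup_K D_K(\gamma)\le D(\gamma)$ for every $\gamma>0$. Shannon's converse requires
$$D(\gamma)\ge D_{opt}(\gamma)=(1+\gamma)^{-\lambda}. \tag{1}$$
For $\lambda=1$, uncoded transmission attains (1) at all SNRs [2]. We ask how closely one code can follow (1) when $\lambda<1$.

Mittal and Phamdo [3] approached this question with hybrid digital analog (HDA) codes. Wilson, Narayanan and Caire [1] compared superposition, Costa and HDA Costa schemes under SNR mismatch and used them for broadcasting. The best two-receiver region known to us is that of Prabhakaran, Puri and Ramchandran [4]. These schemes send at most $N$ samples uncoded, and the other samples depend on layers that must be decoded. Each such layer has a threshold.

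The outer bounds of Reznic, Feder and Zamir [5] and of Tian, Diggavi and Shamai [6] reduce to (1) under bandwidth compression [7]. Separate source and channel coding approximates the broadcast region [6], but its gap to (1) grows with the number of receivers. Two other lines of work give the right rate of decay without controlling the constant. These are layered codes for fading channels [8] and, for bounded sources with $1/\lambda$ an integer, space-filling curves [9].

We prove two results.

- One code achieves $e^{\lambda\gamma/(1+\gamma)}D_{opt}(\gamma)$ at all $\gamma$ simultaneously (Theorem 1). Its loss is less than half a nat per channel use, whatever the range of SNRs.
- For any design SNR $\gamma_0$, there is a code that attains $D_{opt}(\gamma_0)$ and is within a factor $(1+e)^\lambda$ of (1) for all $\gamma<\gamma_0$. If an arbitrarily small loss is allowed at $\gamma_0$, the loss is also bounded above $\gamma_0$ (Theorem 2 and Corollary 1).

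The construction starts from the decoder. We choose a random polynomial map $\mathbf g:\mathbb R^N\to\mathbb R^K$ whose output, for a uniformly random input, is almost a white Gaussian vector. The encoder finds an input that accounts for the source. Low-degree terms of $\mathbf g$ tolerate heavy channel noise, and high-degree terms supply detail when the noise is light.

Random Gaussian fields have been studied as *encoders* by Fyodorov [10] and by Bereyhi et al. [11], using the replica method. Nonlinear codes for graceful degradation on the erasure channel appear in [12]. Our encoder is a likelihood encoder in the sense of [13]. The proof that the output is Gaussian adds one observation at a time, as Reeves and Pfister do [14], and uses a comparison argument from Mourrat's Hamilton–Jacobi method [15].

Section II describes the schemes, and Section III proves the Gaussianity result on which they rest. Section IV analyzes them under SNR mismatch, including the case of interference known to the transmitter. Section V treats broadcasting and slow fading.

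Vectors are in bold face and logarithms are natural. We write $\mathcal N_K$ for the standard Gaussian law on $\mathbb R^K$ and $\phi_\nu$ for the centered white Gaussian density of variance $\nu$. Relative entropy is $\mathrm{KL}$ and the quadratic Wasserstein distance is $W_2$. "The sphere" means $\{\mathbf x:|\mathbf x|^2=N\}$. Throughout,
$$\rho(\gamma)=\frac{\gamma}{1+\gamma},\qquad U(q)=(1-q)e^{q}.$$
The function $U$ decreases from 1 to 0 on $[0,1]$, and $U(\rho(\gamma))=e^{\rho(\gamma)}/(1+\gamma)$.

## II. Transmission of a Gaussian Source at an Unknown SNR

### A. Separation based and source splitting schemes

We first record what the standard schemes lose. For receivers with $\gamma_1<\dots<\gamma_J$, successive refinement followed by superposition coding achieves $D_1\ge\dots\ge D_J$ exactly when [6]
$$\sum_{j=1}^J\big(D_j^{-1/\lambda}-D_{j-1}^{-1/\lambda}\big)/\gamma_j\le1,\qquad D_0=1 .$$
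Suppose that $\gamma_1\ge1$, $\gamma_{j+1}\ge2\gamma_j$ and $D_j\le C\,D_{opt}(\gamma_j)$ for all $j$. Summation by parts gives $JC^{-1/\lambda}/2\le2$. Hence $C\ge(J/4)^\lambda$, which is unbounded in $J$.

The Costa schemes of [1, Sec. VII] send $N$ samples uncoded and treat them as interference when coding the rest. They are optimal at the design SNR $\gamma_0$. For $\gamma<\gamma_0$ their distortion is
$$1-\lambda\big(1-D_{opt}(\gamma_0)\big)\frac{\rho(\gamma)}{\rho(\gamma_0)}>1-\lambda. \tag{2}$$
This floor remains however large $\gamma$ and $\gamma_0$ are.

### B. Coding with a polynomial decoder

Call a polynomial $f(q)=\sum_{p=1}^d c_pq^p$ *admissible* if all $c_p\ge0$, $f(1)<1$, and
$$1-f(q)\ge U(q)^\lambda\quad\text{for }0\le q\le1. \tag{3}$$
Admissible polynomials can come arbitrarily close to equality in (3). Indeed,
$$\frac{d}{dq}\big(1-U(q)^\lambda\big)=\lambda q\,e^{\lambda q}(1-q)^{\lambda-1}$$
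has positive Taylor coefficients in every degree $p\ge1$. This is where we use $\lambda\le1$. It follows that, for $0<\theta\le1$, the Taylor polynomials of $1-U(\theta q)^\lambda$ are admissible and converge to that function on $[0,1]$.

Given $f$, define a random polynomial on $\mathbb R^N$ by
$$G(\mathbf x)=\sum_{p=1}^d\sqrt{\frac{c_p}{N^p}}\sum_{i_1,\dots,i_p}A_{i_1\dots i_p}\,x_{i_1}\cdots x_{i_p},$$
with independent $\mathcal N(0,1)$ coefficients. Then $G$ is a centered Gaussian field with
$$E\,G(\mathbf x)G(\mathbf x')=f(\mathbf x\cdot\mathbf x'/N).$$
A *field with kernel $f$* is a vector $\mathbf g=(G_1,\dots,G_K)$ of independent copies of $G$.

**Proposition 1.** *Let $f$ be admissible, let $\mathbf g$ be a field with kernel $f$, and put $\sigma^2=1-f(1)$. Let $\mathbf x$ be uniform on the sphere and $\mathbf z\sim\mathcal N_K$, with $\mathbf g,\mathbf x,\mathbf z$ independent. Then*
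$$\tilde{\mathbf v}=\mathbf g(\mathbf x)+\sigma\mathbf z \tag{4}$$
*satisfies $E_{\mathbf g}\,\mathrm{KL}(P_{\tilde{\mathbf v}|\mathbf g}\,\|\,\mathcal N_K)=o(K)$.*

The proof is in Section III. We use the proposition through Talagrand's inequality [16], which states that $W_2^2(P,\mathcal N_K)\le2\,\mathrm{KL}(P\|\mathcal N_K)$.

Equation (4) generates a source from a channel input. The next lemma turns such a model into a code.

**Lemma 1.** *For each $K$, let $\omega$ be a random parameter. Given $\omega$, let $(\tilde{\mathbf v},\mathbf x)$ have a joint law with $E[|\mathbf x|^2\mid\omega]\le N$. Let $\mathcal S$ be a finite set of SNRs. Suppose that*

*(i) $E\,W_2^2(P_{\tilde{\mathbf v}|\omega},\mathcal N_K)=o(K)$;*

*(ii) for each $\gamma\in\mathcal S$, some estimator $\hat{\mathbf v}(\mathbf y,\omega)$ has $|\tilde{\mathbf v}-\hat{\mathbf v}|^2/K\to D(\gamma)$ in probability.*

*Then there are encoders with $\limsup_K D_K(\gamma)\le D(\gamma)$ for all $\gamma\in\mathcal S$.*

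*Proof.* Given $\omega$, take an optimal coupling of $\mathbf v$ and $\tilde{\mathbf v}$. The encoder draws $\tilde{\mathbf v}$ given $\mathbf v$, and then draws $\mathbf x$ given $\tilde{\mathbf v}$. The pair $(\tilde{\mathbf v},\mathbf x)$ has the prescribed law. By (i) and (ii), $|\mathbf v-\hat{\mathbf v}|^2/K\to D(\gamma)$ in probability.

Project $\hat{\mathbf v}$ onto the ball of radius $2\sqrt K$. This does not increase the error when $|\mathbf v|\le2\sqrt K$, an event whose probability tends to one. The new error per sample, $\mathcal E_\gamma$, is at most $2|\mathbf v|^2/K+8$, so it is uniformly integrable. Therefore $\sum_{\gamma\in\mathcal S}E(\mathcal E_\gamma-D(\gamma))^+\to0$. Fix a value of $\omega$ that does at least as well as this average. ∎

Each profile below is continuous except possibly at one point $\gamma_0$. It is therefore enough to achieve it within an arbitrary $\epsilon$ on an arbitrary finite set. A diagonal argument then covers $\gamma_0$ and all rational SNRs. The remaining SNRs follow because $D_K(\gamma)$ is nonincreasing in $\gamma$.

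The first scheme is as follows.

1. **Code generation.** Draw a field $\mathbf g$ with admissible kernel $f$, and reveal it to both ends.
2. **Encoding.** Apply the encoder of Lemma 1 to the model (4), with $\omega=\mathbf g$.
3. **Estimation.** Form $\mathbf m=\rho(\gamma)\mathbf y$ and output $\hat{\mathbf v}=\mathbf g(\mathbf m)$.

**Theorem 1.** *For $0<\lambda\le1$, the profile*
$$D(\gamma)=U(\rho(\gamma))^\lambda=e^{\lambda\gamma/(1+\gamma)}\,D_{opt}(\gamma)$$
*is achievable.*

*Proof.* Condition (i) of Lemma 1 follows from Proposition 1 and Talagrand's inequality.

For (ii), say that $\mathbf m$ *has overlap $q$* with $\mathbf x$ if $\mathbf x\cdot\mathbf m/N\to q$ and $|\mathbf m|^2/N\to q$ in probability. In the model, $(\mathbf x,\mathbf m)$ is independent of $(\mathbf g,\mathbf z)$. Given $(\mathbf x,\mathbf m)$, the coordinates of $\tilde{\mathbf v}-\mathbf g(\mathbf m)$ are therefore independent centered Gaussians with variance
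$$1-2f(\mathbf x\cdot\mathbf m/N)+f(|\mathbf m|^2/N).$$
If the overlap is $q$, it follows that
$$|\tilde{\mathbf v}-\mathbf g(\mathbf m)|^2/K\to1-f(q)\quad\text{in probability}. \tag{5}$$
The vector $\rho(\gamma)\mathbf y$ has overlap $\rho(\gamma)$ with $\mathbf x$. Now let $f$ run through the Taylor polynomials of $1-U^\lambda$. ∎

The channel entered the proof only through the overlap. The same distortion is thus achieved for any additive noise that is independent of $\mathbf x$ and whose energy per symbol converges in probability to $1/\gamma$.

### C. Superimposed digital and polynomial coding scheme

We next add a digital layer, which can make the code exactly optimal at a design SNR. Its reconstruction points are tied to its channel codewords by a random polynomial. A receiver that is too weak to decode the layer can then still estimate the reconstruction point.

**Theorem 2.** *Let $\gamma_0>0$ and $0\le a<1$. Put*
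$$d=\frac{1+a\gamma_0}{1+\gamma_0},$$
*and define $\theta\in(0,1)$ by $U(\theta)=d$. The following profile is achievable:*
$$D(\gamma)=\begin{cases}U\big(\theta(1-a)\rho(\gamma)\big)^\lambda,&\gamma<\gamma_0,\\[2pt] d^\lambda\,U\big(\rho(a\gamma)\big)^\lambda,&\gamma\ge\gamma_0 .\end{cases}$$

*Proof.* Fix $\theta_1\in(0,\theta)$ and put $\eta=U(\theta_1)^\lambda$. Since $U(\theta_1)>d$, we can choose a rate $R$ with
$$-\tfrac12\log U(\theta_1)<R<-\tfrac12\log d. \tag{6}$$
Let $f_1$ be a Taylor polynomial of $1-U(\theta_1q)^\lambda$, so that $f_1(1)\le1-\eta$. Let $f_2$ be a Taylor polynomial of $1-U(q)^\lambda$, and put $\sigma_2^2=1-f_2(1)$.

**1. Codebook generation.** Draw independent fields $\mathbf g_1,\mathbf g_2$ with kernels $f_1,f_2$. For $j=1,\dots,M=\lceil e^{NR}\rceil$, independently draw $\mathbf x_1(j)$ uniformly on the sphere and $\mathbf z_1(j)\sim\mathcal N_K$. Set
$$\mathbf c(j)=\mathbf g_1(\mathbf x_1(j))+\sqrt{1-\eta-f_1(1)}\;\mathbf z_1(j).$$
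These objects form the parameter $\omega$.

**2. Encoding.** Let $J$ be a uniform index, $\mathbf x_2$ uniform on the sphere and $\mathbf z_2\sim\mathcal N_K$, all independent. Apply the encoder of Lemma 1 to the model
$$\tilde{\mathbf v}=\mathbf c(J)+\sqrt\eta\,\big(\mathbf g_2(\mathbf x_2)+\sigma_2\mathbf z_2\big),\qquad \mathbf x=\sqrt{1-a}\,\mathbf x_1(J)+\sqrt a\,\mathbf x_2 .$$
Here $E[|\mathbf x|^2\mid\omega]=N$.

We verify condition (i). By Proposition 1 for $f_2$, the term in parentheses is within $o(\sqrt K)$ of $\mathcal N_K$ in root mean square $W_2$ distance. It is also independent of $J$. So it suffices to prove (i) for $\mathbf v^\circ=\mathbf c(J)+\sqrt\eta\,\mathbf z$, where $\mathbf z\sim\mathcal N_K$ is independent of everything else.

Given $\omega$, the density of $\mathbf v^\circ$ is $M^{-1}\sum_j\phi_\eta(\cdot-\mathbf c(j))$. Given only $\mathbf g_1$, its density $p$ is that of the model (4) with kernel $f_1$. As in the usual soft covering bound [17], we apply Jensen's inequality to the codewords other than the $J$th. This gives
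$$E\,\mathrm{KL}(P_{\mathbf v^\circ|\omega}\|\mathcal N_K)\le E\log(A+B)\le\log2+E(\log A)^++E(\log B)^+,$$
where
$$A=\frac{\phi_\eta(\sqrt\eta\,\mathbf z)}{M\phi_1(\mathbf v^\circ)},\qquad B=\frac{p(\mathbf v^\circ)}{\phi_1(\mathbf v^\circ)}.$$

For the first term,
$$\log A=\tfrac K2\log\tfrac1\eta-\log M+\tfrac12\big(|\mathbf v^\circ|^2-|\mathbf z|^2\big).$$
By (6), the deterministic part is negative for large $K$. Both $\mathbf v^\circ$ and $\mathbf z$ are unconditionally standard Gaussian, so $E(\log A)^+=O(\sqrt K)$.

For the second term, $(\log B)^-\le1/B$ and $E[1/B]=1$. Hence $E(\log B)^+\le E\log B+1$, which is $o(K)$ by Proposition 1 for $f_1$. Talagrand's inequality now gives (i).

**3. Estimation for $\gamma<\gamma_0$.** The vector $\mathbf m=\sqrt{1-a}\,\rho(\gamma)\mathbf y$ has overlap $q=(1-a)\rho(\gamma)$ with $\mathbf x_1(J)$. The receiver outputs $\mathbf g_1(\mathbf m)$.

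Condition on $J,\mathbf x_1(J),\mathbf x_2$ and $\mathbf w$. Then $\tilde{\mathbf v}-\mathbf g_1(\mathbf x_1(J))$ is white Gaussian with variance $1-f_1(1)$, and it is independent of $\mathbf g_1$. So (5) applies, and the error tends to $1-f_1(q)$.

**4. Decoding and estimation for $\gamma\ge\gamma_0$.** The receiver chooses the codeword $\mathbf x_1(j)$ that makes the smallest angle with $\mathbf y$. For $j=J$, the cosine of this angle tends to $\sqrt q$, where again $q=(1-a)\rho(\gamma)$. Moreover,
$$1-q=\frac{1+a\gamma}{1+\gamma}\le d.$$
Every other codeword is uniform and independent of $\mathbf y$. Its cosine therefore exceeds a given $c>0$ with probability at most $(1-c^2)^{(N-1)/2}$. By (6) and the union bound, $J$ is recovered with probability tending to one.

The receiver subtracts $\sqrt{1-a}\,\mathbf x_1(J)$, which leaves $\sqrt a\,\mathbf x_2+\mathbf w/\sqrt\gamma$. It scales this by $\sqrt a\,\gamma/(1+a\gamma)$ to obtain a vector $\mathbf m_2$ that has overlap $\rho(a\gamma)$ with $\mathbf x_2$. It outputs $\mathbf c(J)+\sqrt\eta\,\mathbf g_2(\mathbf m_2)$. By (5), the error tends to $\eta\,(1-f_2(\rho(a\gamma)))$.

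Lemma 1 now applies. Let the degrees of $f_1$ and $f_2$ grow, and let $\theta_1\uparrow\theta$. ∎

## III. Gaussianity of the Output of a Random Polynomial

This section proves Proposition 1. Define
$$\xi(q)=-\log(1-f(q)),\qquad \mathcal I(q)=-\log(1-q)-q .$$
Condition (3) says that $\xi\le\lambda\mathcal I$. Since $f(1)<1$, the function $\xi$ is Lipschitz on $[0,1]$, with some constant $L$.

The idea is to reveal the outputs one at a time while also observing $\mathbf x$ through an auxiliary Gaussian channel. We show that the divergence stays below an explicit barrier, and that the barrier vanishes when the auxiliary channel is switched off.

### A. An auxiliary observation

Let $V_k=G_k(\mathbf x)+\sigma Z_k$ for $k=1,2,\dots$. Let $\mathbf y_t=t\mathbf x+\mathbf b_t$, where $\mathbf b_t$ is an independent standard Brownian motion in $\mathbb R^N$. The data at stage $(k,t)$ are
$$\mathcal D_{k,t}=(G_1,\dots,G_k,\ V_1,\dots,V_k,\ \mathbf y_t).$$

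Let $\mathbf x^1,\mathbf x^2,\dots$ be independent draws from the posterior law of $\mathbf x$ given $\mathcal D_{k,t}$, and let $\langle\cdot\rangle$ denote the average over these draws. Put $\mathbf x^0=\mathbf x$ and $R_{ij}=\mathbf x^i\cdot\mathbf x^j/N$. Given the data, $\mathbf x^0,\mathbf x^1,\dots$ are i.i.d. Denote their mean by $\boldsymbol\mu$ and their covariance matrix by $\mathbf C$.

With $d\mathbf x'$ the uniform probability measure on the sphere, set
$$F_k(t)=\log\int e^{\mathbf x'\cdot\mathbf y_t-tN/2}\prod_{i=1}^k\frac{\phi_{\sigma^2}(V_i-G_i(\mathbf x'))}{\phi_1(V_i)}\,d\mathbf x',\qquad \Psi_k(t)=E\,F_k(t).$$
Thus $F_k(t)$ is the log-likelihood ratio of the observations against pure noise. Our goal is to show that $\Psi_K(0)=o(K)$.

We have
$$\Psi_k(t)=\Psi_k(0)+tN/2-I(\mathbf x;\mathbf y_t\mid\mathcal D_{k,0}).$$
In a Gaussian channel, the derivative of the mutual information in the SNR is $\frac12E\operatorname{tr}\mathbf C$ [18]. The derivative of $E\operatorname{tr}\mathbf C$ is $-E\operatorname{tr}\mathbf C^2$ [19]. For all $t\ge0$, therefore,
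$$\Psi_k'(t)=\tfrac12E|\boldsymbol\mu|^2\in[0,N/2],\qquad \Psi_k''(t)=\tfrac12E\operatorname{tr}\mathbf C^2 . \tag{7}$$

Write $\Delta_k(t)=\Psi_{k+1}(t)-\Psi_k(t)$.

**Lemma 2.**

*(a) $\Psi_0(t)\le\frac N2\big(t-\log(1+t)\big)+t$.*

*(b) $\Delta_k(t)$ is nondecreasing in $k$ and is at most $\log(1/\sigma)$.*

*(c) $\operatorname{Var}F_k(t)\le c\,(k+tN)$, where $c$ depends only on $\sigma$.*

*Proof.* (a) Let $P$ be the law of $\mathbf y_t/\sqrt t$, whose second moment is $N(1+t)$. Then
$$\Psi_0(t)=\mathrm{KL}\big(P\,\|\,\mathcal N(0,(1+t)\mathbf I)\big)+\tfrac N2\big(t-\log(1+t)\big).$$
Couple $\mathbf x$ with a standard Gaussian vector $\mathbf n$ by $\mathbf x=\sqrt N\,\mathbf n/|\mathbf n|$. By convexity, the divergence on the right is at most $\frac t2E(|\mathbf n|-\sqrt N)^2\le t$.

(b) Since $EV_{k+1}^2=1$,
$$\Delta_k(t)=\tfrac12\log(2\pi e)-h(V_{k+1}\mid\mathcal D_{k,t},G_{k+1}). \tag{8}$$
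The pairs $(G_i,V_i)$ are i.i.d. given $\mathbf x$, and conditioning reduces entropy. So the entropy in (8) is nonincreasing in $k$. It is also at least $h(\sigma Z_{k+1})$.

(c) By rotational invariance, the law of $F_k(t)$ given $\mathbf x$ does not depend on $\mathbf x$. We may therefore fix $\mathbf x$ and apply the Efron–Stein inequality to the independent blocks $(G_i,Z_i)$, $i\le k$, and $\mathbf b_t$.

The gradient of $F_k(t)$ in $\mathbf b_t$ has norm at most $\sqrt N$. By the Gaussian Poincaré inequality, this block contributes at most $tN$.

Deleting block $i$ changes $F_k(t)$ by
$$\log\big\langle\phi_{\sigma^2}(V_i-G_i(\mathbf x^1))\big\rangle_i-\log\phi_1(V_i),$$
where $\langle\cdot\rangle_i$ is the posterior without that block. The first term is bounded above by a constant. By Jensen's inequality, it is bounded below by a constant minus $\langle(V_i-G_i(\mathbf x^1))^2\rangle_i/(2\sigma^2)$. The measure $\langle\cdot\rangle_i$ is independent of block $i$, and for fixed $\mathbf x^1$ the variable $V_i-G_i(\mathbf x^1)$ is centered Gaussian with variance at most 4. The change thus has a bounded second moment. ∎

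### B. The effect of one more output

**Lemma 3.** *For every $\epsilon>0$ there is an $\epsilon'>0$, independent of $N$, $k$ and $t$, with the following property. If $E\langle(R_{12}-q)^2\rangle\le\epsilon'$ at stage $(k,t)$ for some constant $q\in[0,1]$, then*
$$\Delta_k(t)\le\tfrac12\xi(q)+\epsilon .$$

*Proof.* By compactness it suffices to consider a sequence of stages along which $R_{12}\to q$ in probability, for a fixed $q\in[0,1]$. Then $R_{ij}\to q$ for all $i\ne j$, including $i=0$. Put
$$\Pi=\big\langle\phi_{\sigma^2}(V_{k+1}-G_{k+1}(\mathbf x^1))\big\rangle.$$
This variable is bounded, and (8) gives $\Delta_k(t)=\frac12\log(2\pi e)+E\log\Pi$.

For an integer $r\ge1$, we have $E\Pi^r=E\prod_{i=1}^r\phi_{\sigma^2}(T_i)$, where $T_i=V_{k+1}-G_{k+1}(\mathbf x^i)$. Given $\mathbf x^0,\dots,\mathbf x^r$, the $T_i$ are centered jointly Gaussian with covariance
$$1-f(R_{0i})-f(R_{0j})+f(R_{ij}).$$
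In the limit this is the covariance of
$$\sqrt{1-f(q)}\,\zeta_0+\sqrt{f(1)-f(q)}\,\zeta_i,$$
where the $\zeta$'s are independent $\mathcal N(0,1)$ variables.

Averaging over $\zeta_1,\dots,\zeta_r$ shows that $E\Pi^r\to E\Pi_*^r$, where
$$\Pi_*=\phi_{1-f(q)}\big(\sqrt{1-f(q)}\,\zeta_0\big).$$
So $\Pi\to\Pi_*$ in distribution. On their common range, the logarithm is upper semicontinuous and bounded above. Hence
$$\limsup E\log\Pi\le E\log\Pi_*=-\tfrac12\log\big(2\pi e(1-f(q))\big).\qquad∎$$

### C. Proof of Proposition 1

Fix $\beta,\delta\in(0,1)$ and $\epsilon>0$. Put $\ell_k=1-\lambda k/N$ and $k_*=\lfloor(1-\beta)N/\lambda\rfloor$, so that $\ell_k\ge\beta$ for $k\le k_*$. The barrier is
$$B(\ell,t)=t-\ell\log(1+t/\ell).$$
It satisfies $B(\ell,0)=0$ and
$$\partial_tB=\frac t{\ell+t},\qquad 0\le\partial_t^2B\le\frac1\ell,\qquad -\partial_\ell B=\mathcal I\Big(\frac t{\ell+t}\Big),\qquad|\partial_\ell^2B|\le\frac1\ell . \tag{9}$$
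For $0\le k\le k_*$, define
$$M_k=\max_{t\ge0}\Big\{\Psi_k(t)-\frac N2\big[B(\ell_k,t)+\delta t^2\big]\Big\}.$$
The maximum is attained, by (7). Lemma 2(a) gives $M_0\le1/(2N\delta)$. We will show that $M_k-M_{k-1}$ is small.

Fix $1\le k\le k_*$, let $t$ be a maximizer for $M_k$, and put
$$q=\frac2N\Psi_k'(t)\in[0,1],\qquad r=\frac t{\ell_k+t}.$$
All estimates below are uniform in $k$. Their constants may depend on $f$, $\lambda$, $\beta$ and $\delta$.

**1. The maximizer.** If $t>0$, the first-order condition gives $q=r+2\delta t$. If $t=0$, it gives $q\le0$, so the same equality holds.

Since $q\le1$, we have $2\delta t\le1-r\le1/t$. Hence
$$t\le(2\delta)^{-1/2},\qquad 0\le q-r\le\sqrt{2\delta}. \tag{10}$$
Put $c_1=1/\beta+2\delta$. By maximality and (9), for all $\tau\ge0$,
$$\Psi_k(t+\tau)-\Psi_k(t)\le\frac N2\Big(q\tau+\frac{c_1\tau^2}2\Big). \tag{11}$$
Letting $\tau\downarrow0$ and using (7), we obtain $E\operatorname{tr}\mathbf C^2\le c_1N$.

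**2. Concentration of the overlap.** Since $|\boldsymbol\mu|^2\le N$,
$$E\big\langle(R_{12}-|\boldsymbol\mu|^2/N)^2\big\rangle=\frac{E\big[\operatorname{tr}\mathbf C^2+2\boldsymbol\mu^T\mathbf C\boldsymbol\mu\big]}{N^2}\le\frac{c_1}N+2\sqrt{\frac{c_1}N}. \tag{12}$$
We must also show that $|\boldsymbol\mu|^2/N$ is close to its mean $q$. Take $\tau=N^{-1/4}$ and let
$$\Gamma=E\big[F_k(t+\tau)-F_k(t)\mid\mathcal D_{k,t}\big].$$
This is the divergence of the conditional law of $\mathbf y_{t+\tau}-\mathbf y_t$ from $\mathcal N(0,\tau\mathbf I)$. That law has mean $\tau\boldsymbol\mu$, so $\Gamma\ge\tau|\boldsymbol\mu|^2/2$.

Lemma 2(c) and (10) give $\operatorname{Var}\Gamma=O(N)$, while (11) bounds $E\Gamma$. Consequently,
$$E\big(|\boldsymbol\mu|^2/N-q\big)^+\le\frac{2}{\tau N}E(\Gamma-E\Gamma)^++\frac{c_1\tau}2=O(N^{-1/4}).$$
The variable $|\boldsymbol\mu|^2/N-q$ has mean zero and lies in $[-1,1]$. Its second moment is therefore $O(N^{-1/4})$ as well. With (12), this gives
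$$E\langle(R_{12}-q)^2\rangle\to0 .$$

**3. Comparison with the barrier.** For large $N$, Lemma 2(b), Lemma 3, (10) and $\xi\le\lambda\mathcal I$ yield
$$\Psi_k(t)-\Psi_{k-1}(t)\le\Delta_k(t)\le\tfrac12\xi(q)+\epsilon\le\tfrac\lambda2\mathcal I(r)+L\sqrt\delta+\epsilon .$$
Since $\ell_{k-1}-\ell_k=\lambda/N$, (9) gives
$$\frac N2\big[B(\ell_k,t)-B(\ell_{k-1},t)\big]\ge\tfrac\lambda2\mathcal I(r)-O(1/N).$$
Subtract the second inequality from the first, and use $t$ as a candidate in the maximum defining $M_{k-1}$. We obtain
$$M_k\le M_{k-1}+L\sqrt\delta+\epsilon+O(1/N).$$

**4. Conclusion.** Summing over $k$ gives
$$\Psi_{k_*}(0)\le M_{k_*}\le K(L\sqrt\delta+\epsilon)+O(1).$$
There remain $K-k_*\le\beta K+O(1)$ outputs. By Lemma 2(b), each adds at most $\log(1/\sigma)$. Hence
$$\limsup_{K\to\infty}\frac{\Psi_K(0)}K\le L\sqrt\delta+\epsilon+\beta\log\frac1\sigma .$$
As $\delta$, $\epsilon$ and $\beta$ are arbitrary, the proposition follows. ∎

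The proof also explains the constant in Theorem 1. At overlap $q=\rho(\gamma)$, twice the channel capacity is $-\log(1-q)$. The function $\mathcal I(q)$ falls short of this by exactly $q$, which is less than one.

## IV. Analysis of the Schemes for SNR Mismatch

### A. Codes that are optimal or nearly optimal at a design SNR

**Corollary 1.** *Let $\gamma_0>0$.*

*(a) There is an achievable profile with $D(\gamma_0)=D_{opt}(\gamma_0)$ and*
$$D(\gamma)\le\Big(\frac{e^{\rho(\gamma)}}{1+\gamma}+\frac1{1+\gamma_0}\Big)^\lambda\le(1+e)^\lambda D_{opt}(\gamma)\qquad\text{for all }\gamma<\gamma_0 .$$

*(b) For $0<\epsilon<\gamma_0$, there is an achievable profile with*
$$\frac{D(\gamma)}{D_{opt}(\gamma)}\le\begin{cases}\big((1+e)(1+\epsilon)\big)^\lambda,&\gamma<\gamma_0,\\ (1+\epsilon)^\lambda,&\gamma=\gamma_0,\\ \big(e(1+1/\epsilon)\big)^\lambda,&\gamma>\gamma_0.\end{cases}$$

*Proof.* Since $U'(r)=-re^r$,
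$$U(\theta q)-U(\theta)=\int_q^1\theta^2re^{\theta r}\,dr\le\int_q^1re^r\,dr=U(q).$$
Thus $U(\theta q)\le d+U(q)$ in Theorem 2. Taking $a=0$ proves (a).

For (b), take $a=\epsilon/\gamma_0$, so that $d=(1+\epsilon)/(1+\gamma_0)$. For $\gamma<\gamma_0$ and $q=(1-a)\rho(\gamma)$,
$$(1+\gamma)U(\theta q)\le(1+\gamma)d+e(1+a\gamma)\le(1+e)(1+\epsilon).$$
At $\gamma_0$, use $U\le1$. Above $\gamma_0$, use $U(\rho(a\gamma))\le e/(1+a\gamma)$ and $(1+\gamma)/(1+a\gamma)\le1/a$. ∎

In part (a), the transmitter sends a word from a capacity-achieving codebook. Receivers below the design SNR make no attempt to decode it, yet they remain within a constant factor of their own optimum. The ratio of (2) to the distortion in part (a) is unbounded as $\gamma$ and $\gamma_0$ grow.

The table gives distortions for $\lambda=1/2$ and a design SNR of 30 dB. At low SNR, where uncoded samples are most useful, the Costa scheme remains the better one.

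| Actual SNR | 0 dB | 10 dB | 20 dB | 25 dB | 30 dB |
|---|---|---|---|---|---|
| Shannon limit (1) | 0.707 | 0.302 | 0.100 | 0.056 | 0.032 |
| Costa and HDA Costa [1] | 0.758 | 0.559 | 0.520 | 0.517 | 0.032 |
| Theorem 2 with $a=0$ | 0.908 | 0.476 | 0.166 | 0.098 | 0.032 |
| Theorem 1 (no design SNR) | 0.908 | 0.475 | 0.163 | 0.092 | 0.052 |

### B. Presence of interference

Suppose that the channel also adds an i.i.d. $\mathcal N(0,Q)$ sequence $\mathbf s$ that is known only to the transmitter. The lower bound (1) still applies.

We use the following result from [1, Sec. VI]. Let $\mathbf t$ be an i.i.d. $\mathcal N(0,1)$ sequence of length $N$, and let the noise variance be at most $\nu$. The HDA Costa scheme with auxiliary sequence $\mathbf u=\mathbf x+\mathbf s+\kappa\mathbf t$ lets the receiver recover $\mathbf u$ with probability tending to one, provided that
$$\kappa^2<\frac{1+Q-Q\nu}{1+Q+\nu}.$$

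**Corollary 2.** *For every $Q$ and every $\gamma_0>1$, one sequence of codes achieves*
$$D(\gamma)\le\Big(\frac{e}{1-1/\gamma_0}\Big)^\lambda D_{opt}(\gamma)\qquad\text{for all }\gamma\ge\gamma_0 .$$

*Proof.* Take $\nu=1/\gamma_0$ and $\kappa^2=1-\nu$, which satisfies the condition above. The encoder of Theorem 1 produces a vector that is uniform on the sphere. Multiply it by $|\mathbf n|/\sqrt N$, where $\mathbf n\sim\mathcal N_N$ is independent, and use the resulting standard Gaussian vector as $\mathbf t$.

After decoding, the receiver has $\mathbf u-\mathbf y=\kappa\mathbf t-\mathbf w/\sqrt\gamma$. A multiple of this vector has overlap $\rho(\kappa^2\gamma)$ with the original spherical vector. By (5) and the proof of Lemma 1, the distortion $U(\rho(\kappa^2\gamma))^\lambda$ is achievable. Finally,
$$U(\rho(\kappa^2\gamma))\le\frac{e}{\kappa^2(1+\gamma)}.\qquad∎$$

## V. Applications to Broadcasting and Slow Fading

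A broadcast channel presents one encoder with several SNRs at once. A slow fading channel presents it with a random SNR. Theorem 1 applies directly to both.

**Corollary 3.** *Let $0<\lambda\le1$.*

*(a) For any number $J$ of receivers and any SNRs $\gamma_1,\dots,\gamma_J$, the distortion region $\mathcal R$ satisfies*
$$\prod_{j=1}^J\big[e^{\lambda\rho(\gamma_j)}D_{opt}(\gamma_j),\infty\big)\ \subseteq\ \mathcal R\ \subseteq\ \prod_{j=1}^J\big[D_{opt}(\gamma_j),\infty\big).$$

*(b) If one receiver is required to be exactly optimal, all weaker receivers can simultaneously be within a factor $(1+e)^\lambda$ of their own optima.*

*(c) Suppose that $\gamma$ is random, constant over the block and known only to the receiver. The least achievable expected distortion lies between $E\,D_{opt}(\gamma)$ and $e^\lambda E\,D_{opt}(\gamma)$. The upper bound is achieved by a code that does not depend on the law of $\gamma$.*

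*Proof.* Part (a) follows from Theorem 1 and (1). Part (b) is Corollary 1(a). Part (c) follows from Theorem 1, (1) and Fatou's lemma, since $D_K\le1$. ∎

For $\lambda=1/2$, the case studied in [1, Sec. VIII], the factor in (a) and (c) is below $1.65$ and the factor in (b) is below $1.93$. Part (c) shows that, at a fixed transmit power, telling the transmitter the channel state can reduce the expected distortion by at most the factor $e^\lambda$.

## VI. Conclusion and Future Work

Under bandwidth compression, one code can stay within a factor $e^\lambda$ of the Shannon limit over the whole SNR range. A code that is exactly optimal at one SNR can also keep its loss bounded at every lower SNR. Both results come from decoding with a random polynomial whose weights across degrees are chosen to keep its output Gaussian.

We have not determined the exact broadcast region, and we do not claim that $e^\lambda$ is the best factor. It is not the best at $\lambda=1$, where uncoded transmission has no loss. Combining the polynomial decoder with an uncoded component could help near $\lambda=1$ and at low SNR. It also remains to find an efficient encoder. For a fixed kernel, the decoder of Theorem 1 already runs in polynomial time.
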